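\documentclass{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\def\irr#1{\mathrm{Irr}(#1)}
\def\cl#1{\mathrm{Cl}(#1)}

\begin{document}

\title[Character tables and element orders]{On the orders of corresponding elements in groups having the same character table}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{primary 20C15; secondary 20D15}
\keywords{character table, element orders, $p$-groups.}

\begin{abstract}
By a theorem of G.~Higman, the character table of a finite group determines the primes dividing the order of each element. We prove that this is best possible. Whenever $m$ and $n$ have the same prime divisors, there are two nilpotent metabelian groups with the same character table such that every identification of the two tables matches an element of order $m$ with an element of order $n$. We also show that, in $p$-groups of class $c$, the orders of corresponding elements differ by a factor of at most $p^{c-1}$. For $p=2$, this bound is attained for every $c$.
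\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
For a finite group $G$, let $\irr G$ be the set of its irreducible complex characters and let $\cl G$ be the set of its conjugacy classes. An \emph{equivalence} from $G$ to a finite group $H$ is a pair of bijections $\irr G\to\irr H$ and $\cl G\to\cl H$, both denoted by $*$, such that
$$\chi^*(K^*)=\chi(K)\qquad\text{for all }\chi\in\irr G\text{ and }K\in\cl G.$$
Thus $G$ and $H$ have the same character table precisely when an equivalence exists. Given an equivalence, we say that $x\in G$ \emph{corresponds} to $y\in H$ if $(x^G)^*=y^H$. This paper is concerned with the following problem: for which pairs $(m,n)$ can an element of order $m$ correspond to an element of order $n$?

The two orders need not be equal, since the non-abelian groups of order $p^3$ give the pair $(p,p^2)$. In particular, the power maps carry information that is missing from the table. They are the additional data in Brauer's Problem~4~\cite{brauer}, and they are the additional data with which Navarro and Rizo~\cite{NR} recover the order of a Sylow $p$-normalizer of a $p$-solvable group.

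In the positive direction, a classical theorem of G.~Higman~\cite[Theorem~8.21]{isaacs} states that $m$ and $n$ must have the same prime divisors. This allows one to recognize the columns of the $p$-elements, and it is a basic tool when properties of the Sylow subgroups are read off the table; see for instance~\cite{NS}. Higman's theorem leaves open whether the table determines the orders at least approximately, for example whether $n$ is bounded in terms of $m$. We do not know of an answer in the literature, even when $m=2$.

Our main result solves the problem: Higman's condition is the only restriction. Moreover, the discrepancy cannot be removed by choosing a better equivalence.

\begin{thmA}
Let $m$ and $n$ be positive integers having the same prime divisors. Then there exist nilpotent metabelian groups $G$ and $H$ with the same character table, and an element $x\in G$ of order $m$, such that under every equivalence from $G$ to $H$ the elements corresponding to $x$ have order $n$.
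\end{thmA}

The nilpotency class of our examples grows with the discrepancy between $m$ and $n$. The next result shows that this is unavoidable. We write $o(x)_p$ for the $p$-part of the order $o(x)$ of $x$.

\begin{thmB}
Assume that $x\in G$ corresponds to $y\in H$ under an equivalence. Let $p$ be a prime divisor of $|H|$ and let $c$ be the nilpotency class of a Sylow $p$-subgroup of $H$. Then
\begin{description}
\item[(a)] $o(y)_p\le (o(x)_p)^c$,
\item[(b)] if $H$ is nilpotent, then $o(y)_p\le p^{c-1}o(x)_p$.
\end{description}
On the other hand, for every prime $p$ and every $c\ge p$, there are examples in which $G$ and $H$ are $p$-groups of class $c$, $o(x)=p$ and $o(y)=p^{\lceil c/(p-1)\rceil}$. In particular, when $p=2$ both bounds are attained for every $c$.
\end{thmB}

Let $p^{f_p(c)}$ be the largest ratio $o(y)/o(x)$ for corresponding elements of $p$-groups of class $c$. By Theorem~B,
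$$\left\lfloor\frac{c-1}{p-1}\right\rfloor\le f_p(c)\le c-1 .$$
So $f_p$ grows linearly for each prime $p$, and $f_2(c)=c-1$. We have not been able to determine the exact value for the other primes.

\begin{question}\label{q1}
What is $f_p(c)$ when $p$ is odd?
\end{question}

The groups in Theorem~A are built in Section~\ref{construction} from affine groups over quotients of the ring of cyclotomic integers. We compare their tables by using conjugacy classes that are cosets of a normal subgroup. This idea is not new: Mattarei~\cite{mattarei} used it to obtain groups with the same table and different derived lengths, and it underlies the criteria of Lewis~\cite{lewis} and Nenciu~\cite{nenciu}. The additional observation here is that, in these affine groups, a translation and the multiplication by a $p^{\mathrm{th}}$ root of unity play symmetric roles in the table, although their orders are very far apart.

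Theorem~A concerns individual elements, and it does not answer the following.

\begin{question}\label{q2}
Let $G$ and $H$ have the same character table. Is the exponent of $H$ bounded in terms of the exponent of $G$?
\end{question}

\section{Preliminaries}\label{preliminaries}
All groups are finite, and our notation for characters follows~\cite{isaacs}. We begin with some standard properties of an equivalence from $G$ to $H$.

By the second orthogonality relation, the class of the identity is the only one on which all irreducible characters take positive real values. Hence the identity elements correspond, the degrees are preserved and $|G|=|H|$. The same relation gives $|K^*|=|K|$ for every $K\in\cl G$.

For $N\unlhd G$, let $N^*$ be the union of the classes $K^*$ with $K\subseteq N$. The normal subgroups are the intersections of kernels of irreducible characters. So $N\mapsto N^*$ is a bijection between the normal subgroups of $G$ and those of $H$, which preserves orders and inclusions and maps $G'$ to $H'$.

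\begin{lemma}\label{basic}
Assume that $x\in G$ corresponds to $y\in H$, and let $N\unlhd G$.
\begin{description}
\item[(a)] There is an equivalence from $G/N$ to $H/N^*$ under which $xN$ corresponds to $yN^*$.
\item[(b)] If $xN\in \mathrm{Z}(G/N)$, then $yN^*\in\mathrm{Z}(H/N^*)$ and $o(xN)=o(yN^*)$.
\end{description}
\end{lemma}
\begin{proof}
The map $\chi\mapsto\chi^*$ takes $\irr{G/N}$ onto $\irr{H/N^*}$. Two elements of $G$ are conjugate modulo $N$ if and only if all characters in $\irr{G/N}$ agree on them, and similarly for $H$. This gives (a).

The element $xN$ is central if and only if $|\chi(x)|=\chi(1)$ for every $\chi\in\irr{G/N}$. In this case, its order is the least common multiple of the orders of the roots of unity $\chi(x)/\chi(1)$, and (b) follows.
\end{proof}

In particular, corresponding elements have the same order modulo the derived subgroups, and the upper central series of $G$ corresponds to that of $H$.

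Our equivalences come from the following criterion, which is of the same kind as those in~\cite{lewis,mattarei,nenciu}.

\begin{lemma}\label{criterion}
Let $G$ and $H$ be groups with a common normal subgroup $X$, and assume that $G'=H'=D\le X$. Suppose that
\begin{description}
\item[(a)] $x^G=x^H$ for every $x\in X$,
\item[(b)] every conjugacy class of $G$ or of $H$ lying outside $X$ is a coset of $D$,
\item[(c)] there is an isomorphism $\alpha:G/D\to H/D$ which is the identity on $X/D$.
\end{description}
Then there is an equivalence from $G$ to $H$ such that $K^*=K$ for the classes $K\subseteq X$, and $K^*=\alpha(K)$ for the other classes.
\end{lemma}
\begin{proof}
By the hypotheses, the map $K\mapsto K^*$ in the statement is a bijection from $\cl G$ to $\cl H$. For a linear character $\lambda$ of $G$, set $\lambda^*=\lambda\circ\alpha^{-1}$. By (c), we have $\lambda^*(K^*)=\lambda(K)$ for every $K\in\cl G$.

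If $g\in G\setminus X$, then $|\mathrm{C}_G(g)|=|G:D|$ by (b), and this is the number of linear characters of $G$. So, by the second orthogonality relation, the non-linear irreducible characters of $G$ vanish outside $X$. The same holds in $H$.

By (a), a class function of $X$ is $G$-invariant if and only if it is $H$-invariant. Applying this to orbit sums, we see that $G$ and $H$ have the same orbits on $\irr X$. Let $\chi\in\irr G$ be non-linear. Clifford's theorem gives $\chi_X=e\sum_{\theta\in\mathcal O}\theta$ for one of these orbits $\mathcal O$, and $D$ is not contained in the kernel of the characters in $\mathcal O$. Choose $\chi^*\in\irr H$ lying over $\mathcal O$. Then $\chi^*$ is non-linear and $(\chi^*)_X=f\sum_{\theta\in\mathcal O}\theta$ for some positive integer $f$. Since $\chi$ and $\chi^*$ have norm $1$ and vanish outside $X$,
$$e^2|\mathcal O|=|G:X|=|H:X|=f^2|\mathcal O|.$$
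Hence $e=f$, and $\chi^*(K^*)=\chi(K)$ for every $K\in\cl G$.

The map $\chi\mapsto\chi^*$ is injective, as the values of $\chi^*$ determine those of $\chi$. It is therefore bijective, because $|\cl G|=|\cl H|$.
\end{proof}

For an element $x$ of a $p$-group $P$, let $M_1(x)$ be the normal closure of $x$ in $P$, and set
$$M_{i+1}(x)=[M_i(x),P]\,M_i(x)^p\qquad(i\ge1).$$
Observe that $x^{p^{i-1}}\in M_i(x)$ for every $i$.

\begin{lemma}\label{series}
Let $P$ be a $p$-group of class $c$ and let $x\in P$ have order $p^a$, with $a\ge1$. Then $M_{a+c}(x)=1$.
\end{lemma}
\begin{proof}
Write $M_i=M_i(x)$. We show, by induction on $i\ge1$, that
\begin{equation}\label{eq:series}
M_{i+1}=\langle x^{p^i}\rangle[M_i,P].
\end{equation}
We work modulo $[M_i,P]$, so that $M_i$ becomes central. If $i=1$, then the image of $M_1$ is generated by $x$ and~\eqref{eq:series} is clear. If $i\ge2$, then by induction $M_i$ is generated by $x^{p^{i-1}}$ and by the commutators $[u,g]$, with $u\in M_{i-1}$ and $g\in P$. As $[u,g]$ and $u^p$ both lie in $M_i$, we have
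$$[u,g]^p\equiv[u^p,g]\equiv1\pmod{[M_i,P]}.$$
Hence the image of $M_i^p$ is generated by $x^{p^i}$, and~\eqref{eq:series} is proved.

It follows that $M_{i+1}=[M_i,P]$ for every $i\ge a$. Therefore $M_{a+c}\le\gamma_{c+1}(P)=1$.
\end{proof}

\section{A construction}\label{construction}
Let $p$ be a prime, let $c\ge p$ be an integer and set
$$b=\left\lceil\frac{c}{p-1}\right\rceil\ge2.$$
Let $\zeta$ be a primitive complex $p^{\mathrm{th}}$ root of unity and let
$$R=\mathbb Z[\zeta]/(1-\zeta)^c\,\mathbb Z[\zeta].$$
We use the same symbol for $\zeta$ and for its image in $R$. The ring $R$ is local of order $p^c$, with maximal ideal $J=(1-\zeta)R$. Its ideals are the powers $J^i$ for $0\le i\le c$, and $|R:J^i|=p^i$. Since $p$ is totally ramified in $\mathbb Z[\zeta]$, we have
\begin{equation}\label{eq:ramified}
pR=J^{p-1}.
\end{equation}
So the additive order of $1$ in $R$ is $p^b$.

Consider the groups of units $U=1+J$ and $V=1+J^2$. Then $|U:V|=p$ and $\zeta\in U\setminus V$ has order $p$, so that
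$$U=\langle\zeta\rangle\times V.$$
Let $A=R\rtimes U$, with multiplication $(r,u)(s,v)=(r+us,uv)$. Thus $A$ is a metabelian group of order $p^{2c-1}$. We will use its normal subgroups
$$D=\{(r,1)\mid r\in J\}\qquad\text{and}\qquad B=\{(r,u)\mid r\in J,\ u\in V\}.$$

\begin{lemma}\label{classes}
The group $A$ has nilpotency class $c$ and $A'=D$. If $g\in A\setminus B$, then $g^A=gD$. If $g\in B$, then $|g^A|<|D|$.
\end{lemma}
\begin{proof}
A direct computation gives
$$(s,v)(r,u)(s,v)^{-1}=(vr+(1-u)s,\,u).$$
Hence the class of $g=(r,u)$ is $(r+I)\times\{u\}$, where $I=Jr+(1-u)R\subseteq J$. If $g\notin B$, then either $r$ is a unit or $1-u$ generates $J$. In both cases $I=J$, that is, $g^A=gD$. If $g\in B$, then $I\subseteq J^2$, which is properly contained in $J$.

As $A/D\cong R/J\times U$ is abelian, it follows that $A'=D$. The same formula shows inductively that $\gamma_{i+1}(A)=J^i\times\{1\}$ for every $i\ge1$. So $A$ has class $c$.
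\end{proof}

Let $t=(1,1)$ and $z=(0,\zeta)$. Both $tD$ and $zD$ have order $p$, and
\begin{equation}\label{eq:top}
A/D=\langle tD\rangle\times\langle zD\rangle\times B/D.
\end{equation}
We denote by $\alpha$ the automorphism of $A/D$ that interchanges $tD$ and $zD$ and is the identity on $B/D$.

Let $\tau,\rho:A\to\mathbb Z/p\mathbb Z$ be the homomorphisms that vanish on $B$ and satisfy
$$\tau(t)=\rho(z)=1,\qquad\tau(z)=\rho(t)=0.$$
Then $\ker\tau=J\rtimes U$ and $\ker\rho=R\rtimes V$. Seeing $\tau$ and $\rho$ as maps on $A/D$, we have $\rho\circ\alpha=\tau$. The orders of the elements, however, behave quite differently in the two kernels.

\begin{lemma}\label{orders}
Let $g\in A\setminus B$.
\begin{description}
\item[(a)] If $\tau(g)=0$, then $o(g)=o(gD)$.
\item[(b)] If $\rho(g)=0$, then $o(g)=p^b$.
\end{description}
\end{lemma}
\begin{proof}
Write $g=(r,u)$.

\smallskip
(a): Here $r\in J$, so $g$ is conjugate to $(0,u)$ by Lemma~\ref{classes}. Hence both $g$ and $gD$ have the same order as $u$.

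\smallskip
(b): Here $u\in V$ and $r$ is a unit. For every $v=1+w\in V$,
$$1+v+\cdots+v^{p-1}=p+\sum_{i=2}^{p-1}\binom pi w^{i-1}+w^{p-1}.$$
The terms of the middle sum lie in $pJ$. By~\eqref{eq:ramified}, also $w^{p-1}\in J^{2(p-1)}\subseteq pJ$. So the right-hand side is the product of $p$ and a unit. We apply this to $v=u,u^p,\ldots,u^{p^{j-1}}$ and multiply the results. We obtain that
$$s_j=1+u+u^2+\cdots+u^{p^j-1}$$
is the product of $p^j$ and a unit. Now
$$g^{p^j}=(s_jr,\,u^{p^j})=(s_jr,\,1+s_j(u-1)).$$
Since $r$ is a unit, this element is trivial if and only if $s_j=0$, that is, if and only if $j\ge b$.
\end{proof}

Finally, fix an integer $a$ with $1\le a<b$, and let $C=\mathbb Z/p^{a+1}\mathbb Z$. We define two subgroups of index $p$ in $A\times C$:
\begin{align*}
G&=\{(g,k)\in A\times C\mid k\equiv\tau(g)\pmod p\},\\
H&=\{(g,k)\in A\times C\mid k\equiv\rho(g)\pmod p\}.
\end{align*}
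The factor $C$ will force every equivalence to behave like $\alpha$ on a suitable set of classes. For a group $L$, we write
$$\mathcal S(L)=\{x\in L\mid |x^L|=|L'|\ \text{ and }\ o(xL')=p^a\}.$$

\begin{proposition}\label{pair}
With the above notation, the following hold.
\begin{description}
\item[(a)] $G$ and $H$ are metabelian $p$-groups of class $c$ with the same character table.
\item[(b)] The sets $\mathcal S(G)$ and $\mathcal S(H)$ are non-empty. Every equivalence from $G$ to $H$ maps the classes contained in $\mathcal S(G)$ onto the classes contained in $\mathcal S(H)$.
\item[(c)] Every element of $\mathcal S(G)$ has order $p^a$, and every element of $\mathcal S(H)$ has order $p^b$.
\end{description}
\end{proposition}
\begin{proof}
We identify $D$ with $D\times\{0\}$. Both $G$ and $H$ project onto $A$, and $C$ is central in $A\times C$. Therefore $G'=H'=D$, both groups have class $c$, and the class of an element $(g,k)$ in either of them is $g^A\times\{k\}$.

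\smallskip
(a): We apply Lemma~\ref{criterion} with $X=B\times pC$. Its first hypothesis holds by the previous paragraph. If $(g,k)$ lies in $G$ or in $H$ and $g\in B$, then $k\in pC$. So the elements outside $X$ have $g\notin B$, and the second hypothesis follows from Lemma~\ref{classes}. Since $\rho\circ\alpha=\tau$, the automorphism $\alpha\times\mathrm{id}_C$ of $A/D\times C$ maps $G/D$ onto $H/D$. It is the identity on $X/D$, so the third hypothesis holds too.

\smallskip
(b): The residue class of $p$ has order $p^a$ in $C$. Hence $(z,p)\in\mathcal S(G)$ and $(t,p)\in\mathcal S(H)$, by Lemma~\ref{classes} and~\eqref{eq:top}. An equivalence preserves the class sizes and, by Lemma~\ref{basic}, the orders modulo the derived subgroup. This gives the second assertion.

\smallskip
(c): Let $x=(g,k)$ be an element of $\mathcal S(G)$ or of $\mathcal S(H)$. As $|g^A|=|D|$, Lemma~\ref{classes} yields $g\notin B$. Moreover,
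$$\max\{o(gD),o(k)\}=p^a.$$
In particular, $k$ does not generate $C$, and so $k\in pC$.

If $x\in\mathcal S(G)$, we deduce that $\tau(g)=0$. Then $o(g)=o(gD)$ by part (a) of Lemma~\ref{orders}, and hence $o(x)=p^a$. If $x\in\mathcal S(H)$, we deduce that $\rho(g)=0$. Then $o(g)=p^b>o(k)$ by part (b) of Lemma~\ref{orders}, and hence $o(x)=p^b$.
\end{proof}

\section{Main results}
We can now assemble the groups of Section~\ref{construction}, one prime at a time.

\begin{thmA}
Let $m$ and $n$ be positive integers having the same prime divisors. Then there exist nilpotent metabelian groups $G$ and $H$ with the same character table, and an element $x\in G$ of order $m$, such that under every equivalence from $G$ to $H$ the elements corresponding to $x$ have order $n$.
\end{thmA}
\begin{proof}
Let $p$ be a prime divisor of $m$, and let $m_p$ and $n_p$ be the $p$-parts of $m$ and $n$. We first find $p$-groups $G_p$ and $H_p$ and an element $x_p\in G_p$ satisfying the statement for the pair $(m_p,n_p)$.

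If $m_p=n_p$, we take $G_p=H_p=\langle x_p\rangle$ cyclic of order $m_p$, and we use Lemma~\ref{basic}. Otherwise, write $\{m_p,n_p\}=\{p^a,p^b\}$ with $1\le a<b$, and set $c=(b-1)(p-1)+1$. Then $c\ge p$ and $\lceil c/(p-1)\rceil=b$, so Proposition~\ref{pair} applies. We let $G_p$ and $H_p$ be the two groups in that proposition, in the given order if $m_p<n_p$ and in the reverse order if $m_p>n_p$. In both cases, any $x_p\in\mathcal S(G_p)$ has the required property.

Now let
$$G=\prod_{p\mid m}G_p,\qquad H=\prod_{p\mid m}H_p,\qquad x=(x_p)_{p\mid m}.$$
These groups are nilpotent and metabelian, they have the same character table, and $o(x)=m$. Consider any equivalence from $G$ to $H$, and let $y=(y_p)_{p\mid m}$ correspond to $x$. For each $p$, the normal $p$-complements of $G$ and $H$ correspond, since each of them is the only normal subgroup of its order. By Lemma~\ref{basic}, there is an equivalence from $G_p$ to $H_p$ under which $x_p$ corresponds to $y_p$. Hence $o(y_p)=n_p$ for every $p$, and $o(y)=n$.
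\end{proof}

We turn to the bounds.

\begin{proof}[Proof of Theorem~B]
Write $o(x)_p=p^a$. If $a=0$, then $o(y)_p=1$ by Higman's theorem. So we assume that $a\ge1$.

\smallskip
(a): Choose an integer $k$ such that
$$k\equiv1+p^a\pmod{|H|_p}\qquad\text{and}\qquad k\equiv1\pmod{|H|_{p'}}.$$
Then $k$ is coprime to $|G|=|H|$, and $x^k=x$. Let $\sigma$ be the automorphism of the field of the $|G|^{\mathrm{th}}$ roots of unity that raises each of these roots to its $k^{\mathrm{th}}$ power. For every $\chi\in\irr G$,
$$\chi^*(y^k)=\chi^*(y)^\sigma=\chi(x)^\sigma=\chi(x^k)=\chi(x)=\chi^*(y).$$
Hence $y^h=y^k$ for some $h\in H$. Denoting by $w$ the $p$-part of $y$, we get $w^h=w^{1+p^a}$.

The automorphism of $\langle w\rangle$ induced by $h$ has $p$-power order. So, replacing $h$ by its $p$-part, we may assume that $\langle w,h\rangle$ is a $p$-group. Its class is at most $c$, and $[w,h]=w^{p^a}$. Taking the commutator with $h$ repeatedly, $c$ times in all, we obtain $w^{p^{ac}}=1$. This proves (a).

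\smallskip
(b): The normal $p$-complement of $H$ corresponds to a normal $p$-complement of $G$. By Lemma~\ref{basic}, we can factor them out and assume that $G$ and $H$ are $p$-groups. Their upper central series correspond, so $G$ has class $c$ as well.

We claim that $M_i(x)^*=M_i(y)$ for every $i\ge1$. This holds for $i=1$, since $M_1(x)$ is the smallest normal subgroup of $G$ containing $x$. Next, $M_{i+1}(x)$ is the smallest normal subgroup $N$ of $G$ such that every element of $M_i(x)$ is central and of order dividing $p$ modulo $N$. The analogous description holds for $M_{i+1}(y)$ in $H$. The claim now follows by induction, applying part (b) of Lemma~\ref{basic} to the given equivalence and to its inverse.

By Lemma~\ref{series} we have $M_{a+c}(x)=1$, and hence $M_{a+c}(y)=1$. This subgroup contains $y^{p^{a+c-1}}$, and (b) is proved.

\smallskip
The required examples are given by Proposition~\ref{pair} with $a=1$. For $p=2$ and $c\ge2$, they have $o(x)=2$ and $o(y)=2^c$, so equality holds in both (a) and (b). For $c=1$, equality holds in a group of order $2$.
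\end{proof}

We conclude with a remark on the affine group $A$ of Section~\ref{construction}. Lemma~\ref{criterion}, with $G=H=A$ and $X=B$, shows that $\alpha$ induces an automorphism of the character table of $A$. It interchanges the column of $z$, which has order $p$, with the column of $t$, which has order $p^b$. It also interchanges the abelian normal subgroup $R$ with the normal subgroup $J\rtimes\langle\zeta\rangle$, which has order $p^c$ and class $c-1$. For $p=2$, the group $A$ is the holomorph of the cyclic group of order $2^c$. Its character table therefore does not distinguish an involution from an element of order $2^c$, nor a cyclic normal subgroup from a dihedral one.

\end{document}
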